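# Does one image of a quenched film determine the inter magnetic bubble potential?

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a class of 2D super-Ising models with a dipolar tail, it is proved that one domain image, taken at any finite time after a zero-temperature quench, determines the whole potential and the field up to a common factor. It also determines the elapsed time. Any prescribed accuracy is reached with a failure probability exponentially small in the image area. The conclusion can fail at infinite time.

---

The domains of a perpendicularly magnetized film result from a competition between wall and dipolar energies, and a domain image is often the only available record of these interactions. Padovani [1] described such films by a long-range Ising model at zero temperature and used a perceptron to fit a truncated potential to one quenched pattern. The perceptron is guaranteed to find a potential for which the pattern is stable, but this need not be the potential which produced it. Learning from local minima had been studied numerically for spin glasses [2], and deep networks have since been trained on simulated domain images [3].

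The rigorous results known to us need other data. One sample suffices for a Gibbs state [4–6], with constants in [6] that grow exponentially with the inverse temperature. Jayakumar *et al.* [7] replace equilibrium by metastability, at positive temperature and with a bias governed by the violation of detailed balance. Other methods use whole trajectories [8,9] or states that are steady or nearly so [10–12]. None of these covers a single image at zero temperature, arbitrarily far from stationarity.

In a first part, we replace the perceptron inequalities by inequalities on the frequencies of local patterns, and state the recovery theorem. In a second part, we prove that these inequalities single out the true potential. The idea is to look at patterns close to the *maximum* of the energy, because their possible pasts can be counted.

A film is a pair $\theta=(V,B)$, where $V$ is an even summable function on $\mathbb Z^2$ with $V(0)=0$. As in [1], the cells carry spins $\eta_i=\pm1$, and the energy and local field are

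$$\mathcal H=-\frac12\sum_{i,j}V(i-j)\eta_i\eta_j-B\sum_i\eta_i,\qquad \Delta_i(\eta)=B+\sum_jV(j-i)\eta_j. \tag{1}$$

The sample is a torus of $N=L^2$ cells, on which we keep the couplings with $|x|_\infty<L/2$. The spins start independent and uniform. Each cell is updated at rate one to $\operatorname{sign}\Delta_i$, with a fair random choice if $\Delta_i=0$. We observe only the configuration at one unknown time $t$. The dynamics does not depend on the energy unit, so we normalize $\|\theta\|=\|V\|_1+|B|=1$, except in examples.

Write $\hat V(k)=\sum_xV(x)e^{ik\cdot x}$. We use three conditions.

**(A1)** The tail is repulsive: $V(x)<0$ for all but finitely many $x$.

**(A2)** For some $k_0\in\{0,\pi\}^2$ and $c_0>0$, one has $\hat V(k)\ge\hat V(k_0)+c_0(\sin^2k_1+\sin^2k_2)$ for all $k$. If $k_0\ne0$, then $B=0$.

**(A3)** No term dominates: $|B|+2\max|V|<\|V\|_1$, and whenever $V(x)\neq0$,

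$$2|V(x)|<\sum_{y:\,|V(y)|<|V(x)|}|V(y)|. \tag{2}$$

We call a film *thick* if $k_0=0$. We call it *generic* if no $\Delta_i$ vanishes in any configuration that differs at finitely many cells from one of the patterns $\pm e^{ik\cdot x}$, $k\in\{0,\pi\}^2$. Genericity excludes countably many hyperplanes. It will not be needed for thick films.

As a first example, take the cobalt potential of [1], in units of $V_+$, and continue it by a dipolar tail:

$$V(x)=\begin{cases}1,&0<|x|\le\sqrt2,\\-1,&2\le|x|\le4,\\-(4/|x|)^3,&|x|>4.\end{cases} \tag{3}$$

The function $s(x)=1-\cos k\cdot x$ satisfies $s(y)+s(z)\ge s(y-z)/2$. Apply this to the pairs $\{(4,0),(3,0)\}$, $\{(2,2),(1,2)\}$, $\{(2,3),(1,3)\}$, $\{(3,1),(2,0)\}$, $\{(3,2),(2,1)\}$ and to their rotations by right angles. This gives $\hat V(k)-\hat V(0)\ge2-\cos k_1-\cos k_2$, so the film is thick.

For $|x|=r\ge4$, at least four cells have norm in $(r,r+1]$. Hence (2) follows from $4(4/5)^3>2$. With $B_N=-\sum_x V(x)$ the nucleation field, all three conditions hold for $|B|<B_N+14$.

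They still hold if each coupling is changed by a small enough relative amount. Indeed, the attractive part of $\hat V(k)-\hat V(0)$ is $O(2-\cos k_1-\cos k_2)$, and the ratio of the two sides of (2) grows like $r^2$. We thus obtain a compact family with infinitely many free parameters.

As a second example, take $V=J\mathbf 1_{|x|=1}-|x|^{-p}$ with $p>2$ and $B=0$. We use the representation behind reflection positivity [13]. For $x_1\neq0$, Poisson summation writes $\sum_{x_2}|x|^{-p}e^{ik_2x_2}$ as a mixture of the functions $e^{-u|x_1|}$, with density proportional to $\sum_{q\in k_2+2\pi\mathbb Z}(u^2-q^2)_+^{p/2-1}$. Summation over $x_1\ne0$ turns $e^{-u|x_1|}$ into $\sinh u/(\cosh u-\cos k_1)-1$. So $\hat V$ is uniformly concave in $\cos k_1$, and likewise in $\cos k_2$, which gives (A2) for every $J$. The film is generic for almost every $(J,p)$, since each tie is a nontrivial analytic equation.

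We now describe the reconstruction. Let $\Lambda$ be a square window of $m$ cells, and let $\xi$ be a pattern on it. For $i\in\Lambda$, set

- $a_i^+(\xi)=1$ if $\xi_i\Delta_i\ge0$ for some extension of $\xi$ to $\mathbb Z^2$;
- $a_i^-(\xi)=1$ if $\xi_i\Delta_i>0$ for every extension.

Otherwise these numbers are zero. They are computed by comparing the field created by $B$ and the cells of $\Lambda$ with $\sum_{j\notin\Lambda}|V(j-i)|$. Writing $\xi^i$ for $\xi$ with cell $i$ flipped, define

$$(M^\pm\phi)(\xi)=\sum_{i\in\Lambda}a_i^\pm(\xi)\,[\phi(\xi)+\phi(\xi^i)],\qquad Z^\pm=e^{tM^\pm}1,\qquad p^\pm_{\theta,t}=(2e^t)^{-m}Z^\pm. \tag{4}$$

Let $\hat p(\xi)$ be the frequency of $\xi$ among the $N$ translates of $\Lambda$ in the image. A candidate $(\theta,t)$ is *accepted* if

$$p^-_{\theta,t}(\xi)-\varepsilon\le\hat p(\xi)\le p^+_{\theta,t}(\xi)+\varepsilon \tag{5}$$

for all patterns on all windows with $m\le m_0$.

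**Theorem.** *Let $K$ be a compact set of normalized films satisfying (A1)–(A3), either all thick or all generic. Let $I\subset(0,\infty)$ be a compact interval. For every $\gamma>0$ there are $m_0,\varepsilon,C_1,c_1>0$ with the following property. For any true pair $(\theta,t)\in K\times I$, with probability at least $1-C_1e^{-c_1N}$, the true pair is accepted and every accepted $(\theta',t')\in K\times I$ satisfies*

$$\|\theta'-\theta\|+|t'-t|<\gamma.$$

A known nonzero applied field then fixes the energy unit. No method can have a failure probability that decays faster than exponentially in $N$, since with probability $e^{-tN}$ no cell has been updated.

We first check that the true pair is accepted.

**Lemma 1.** *For any film and any $t\in I$, (5) holds at the true pair with probability at least $1-C_1e^{-c_1N}$. The constants depend only on $m_0$, $\varepsilon$ and $I$.*

*Proof.* We may suppose that the window has side less than $L/2$. Let $p_s$ be the vector of pattern frequencies at time $s$. An update of cell $i$ can produce $\xi$ only from $\xi$ or $\xi^i$, and it does so with probability between $a_i^-(\xi)$ and $a_i^+(\xi)$. The drift of $p_s$ therefore lies, componentwise, between $(M^--m)p_s$ and $(M^+-m)p_s$.

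Let $X_s$ be the martingale part of $p_s$. The matrices $e^{s(M^\pm-m)}$ are nonnegative with row sums at most $e^{ms}$, and $\|M^\pm-m\|_\infty\le3m$. Integrating the two differential inequalities for $p_s-X_s$ gives (5), with $\varepsilon$ replaced by

$$e^{mt}\Big(\|p_0-2^{-m}\|_\infty+4\sup_{s\le t}\|X_s\|_\infty\Big).$$

One spin changes a frequency by at most $m/N$, and updates occur at total rate $N$. By the bounded differences inequality and Bernstein's inequality for jump martingales, each term exceeds a fixed positive level with probability exponentially small in $N$. ∎

We turn to the exclusion of false candidates. Let $\theta$ satisfy (A1) and (A2), and be thick or generic. If $k_0\ne0$, put $\omega_x=e^{ik_0\cdot x}$. If $k_0=0$, let $\omega$ be a saturated state with $\omega B\le0$.

A cell is *marked* if its spin differs from $\omega$, and $\omega^A$ denotes the configuration with marked set $A$. For finite $A$, put $\mathcal E(A)=\mathcal H(\omega)-\mathcal H(\omega^A)$. Flipping cell $i$ lowers $\mathcal E$ by $2\eta_i\Delta_i$, so it changes $\mathcal E$ by at most 2.

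In $\eta=\omega^A$, call cell $i$ *allowed* if $\eta_i\Delta_i>0$, or if $\Delta_i=0$ and $i\notin A$. Exactly one of $A$ and $A\triangle\{i\}$ allows $i$. Ties can occur only for thick films. The convention for them reflects the following consequence of (A1):

$$\text{if $\omega$ is saturated, every distant marked cell shifts $\Delta_i$ strictly in the direction of $\omega$.} \tag{6}$$

An allowed flip is a step of the dynamics run backwards.

**Lemma 2.** *There are $C,\delta>0$ such that, for every finite $A$:*

*(i) at most $C\mathcal E(A)$ cells of $\omega^A$ have $\eta_i\Delta_i>-\delta$;*

*(ii) the family $\mathcal R(A)$ of sets reachable from $A$ by allowed flips is finite and contains no cycle of allowed flips.*

*Proof.* Put $\lambda=-\hat V(k_0)$, which is positive because $\hat V$ has mean zero. Let $G$ be the convolution operator with symbol $\hat V+\lambda\ge0$, and write $\eta=\omega^A=\omega+\varphi$. Since $G\omega=0$,

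$$\Delta=B-\lambda\eta+G\varphi,\qquad \mathcal E(A)=\tfrac12\langle\varphi,G\varphi\rangle+2|B||A|.$$

Take $\delta=\lambda/2$. A cell counted in (i) has $|(G\varphi)_i|>\delta$, unless $B\ne0$ and $i\in A$. The inequality $\|G\varphi\|_2^2\le\|G\|\langle\varphi,G\varphi\rangle$ now gives (i).

By (A2), $\langle\varphi,G\varphi\rangle\ge\frac{c_0}4\sum_{j=1,2}\|\varphi(\cdot+2e_j)-\varphi\|_2^2$. Each row or column meeting $A$ contributes at least 4 to this sum, so $\mathcal E(A)\ge c_0\sqrt{|A|}$.

Suppose that there is an infinite sequence of allowed flips. Along it $\mathcal E$ does not increase, so the marked sets have bounded size. Infinitely many flips therefore remove a mark. At these flips $\eta_i\Delta_i$ is positive, and it tends to zero because $\mathcal E\ge0$.

Translate by even vectors and pass to a subsequence. We may then assume that the flipped cell $i$ is fixed, and that the marked set is a fixed set $A_\infty\ni i$ together with a part which is empty or recedes to infinity. Thus $\Delta_i(\omega^{A_\infty})=0$. This is impossible for a generic film. For a thick film, (6) gives $\eta_i\Delta_i\le0$ far along the subsequence, which is again a contradiction.

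So there is no infinite sequence, and in particular no cycle. Each set allows finitely many flips by (i), and König's lemma gives (ii). ∎

A *walk* is a finite sequence of steps. Each step chooses an allowed cell and either flips it or leaves it unchanged. A walk of $k$ steps has weight $t^k/k!$. Let $\rho(A)\in[1,\infty)$ be the total weight of the walks from $A$.

Expanding (4) shows that $Z^\pm$ is likewise the total weight of the walks in $\Lambda$ that use cells with $a_i^\pm=1$. Total weights multiply when independent walks are interleaved in all possible orders.

Now let $\Lambda$ be a square made of $n$ blocks of even side $\ell$, centred on points of $\ell\mathbb Z^2$. Let $\mathbf A$ be the pattern whose marked set consists of a copy of $A$ at each centre, together with one corner cell of $\Lambda$. The main estimate says that the copies have almost independent pasts, despite the infinite range and the unknown exterior.

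**Lemma 3.** *Fix a finite set $A$ and $\rho_1>\rho(A)$. For every large even $\ell$, as $n\to\infty$, one has $Z^+(\omega)\le e^{o(n)}$, and eventually $Z^+(\mathbf A)<\rho_1^{\,n}$.*

*Proof.* Distances are taken in the maximum norm. Let $\Gamma$ be the union of the border blocks, so that $|\Gamma|=O(\sqrt n)$ at fixed $\ell$. Put $b=\sum_{|x|\ge\ell/4}|V(x)|$. Fix a small $\alpha>0$, and take $\ell$ so large that $b\le\alpha$, $2b<\delta$ and $32Ctb\le1$.

*Long walks.* Let $S\subset\Lambda$ be the current marked set. If $i\notin\Gamma$ and $a_i^+=1$, then $\eta_i\Delta_i(\omega^S)\ge-2b$. There are at most $C\mathcal E(S)$ such cells, and flipping one raises $\mathcal E$ by at most $4b$.

For $z\ge1$, let $M_z$ be $M^+$ with the terms $i\in\Gamma$ multiplied by $z$. Put $c_z=z(1+e^{16Ct})$ and

$$\Phi_s(S)=\exp\big[s\,(4C\mathcal E(S)+c_z|\Gamma|)\big].$$

For $s\le2t$, the preceding bounds give

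$$M_z\Phi_s\le\big[(1+e^{32Ctb})\,C\mathcal E+c_z|\Gamma|\big]\Phi_s\le\partial_s\Phi_s.$$

Hence $e^{2tM_z}1\le\Phi_{2t}$. If $k_\Gamma$ is the number of steps made in $\Gamma$, this reads

$$\sum_{\text{walks from }S}\frac{(2t)^kz^{k_\Gamma}}{k!}\le e^{8Ct\mathcal E(S)+o(n)}. \tag{7}$$

Taking $S=\emptyset$ proves the first assertion.

Put $E=2+2\max_{A'\in\mathcal R(A)}|A'|$ and $D=8CtE+1$, so that $\mathcal E(\mathbf A)\le En$. Apply (7) with $z=e^{D/\alpha}$. The walks from $\mathbf A$ with $k>2Dn$ or $k_\Gamma>\alpha n$ have total weight at most $e^{-n+o(n)}$. From now on we consider only the other walks.

*Calm blocks.* Put $\kappa=\lceil18D/\alpha\rceil$. Border blocks are *agitated* from the start, and the others are *calm*. A calm block becomes permanently agitated as soon as

- $\kappa$ steps have been made in the $3\times3$ group of blocks centred on it, or
- it is the only calm block containing marks.

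We show by induction along the walk that the steps made in a block while it is calm form a walk from the isolated set $A$.

Choose $R$ with $2\sum_{|x|\ge R}|V(x)|<\delta$. By Lemma 2(i) for the empty set, a cell with $a_i^+=1$ lies within $R$ of a mark or of the outside of $\Lambda$. Let $r_0$ be the radius of $A$, and trace backwards the creation of a mark in the group of a calm block. Fewer than $\kappa$ steps have been made in that group. The mark therefore lies within $r_0+\kappa R+1$ of one of the nine centres or of the outside of the group. For $\ell\ge8(r_0+\kappa R+1)$, it follows that

$$\begin{gathered}\text{marks outside a calm block are at distance at least }\ell/4\text{ from it,}\\ \text{and marks inside it are at distance at least }\ell/4\text{ from the other blocks.}\end{gathered} \tag{8}$$

Suppose that a calm block contains a copy of $A'\in\mathcal R(A)$, and that one of its cells has $a_i^+=1$. By (8), $\eta_i\Delta_i(\omega^{A'})\ge-2b$. By Lemma 2, the negative values of this quantity are bounded away from zero, uniformly in $i$ and $A'$. For large $\ell$ it is therefore nonnegative.

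It remains to exclude a tie with $i\in A'$. In that case another calm block contains a mark, and (6) gives $\eta_i\Delta_i<0$ for every extension. This contradicts $a_i^+=1$. So $i$ is allowed in $A'$, which completes the induction.

In particular, an empty calm block stays empty while it is calm. The second cause of agitation thus occurs at most once. For large $n$, the number of agitated blocks is at most $18Dn/\kappa+4\sqrt n+1\le2\alpha n$.

*Agitated blocks.* Let $U$ be the set of marks in agitated blocks. By (8), a cell $i\notin\Gamma$ of such a block with $a_i^+=1$ has $\eta_i\Delta_i(\omega^U)\ge-2b$.

Each block adds at most $E$ to $\mathcal E(U)$ when it becomes agitated. A later flip adds at most $4b$ outside $\Gamma$, and at most 2 inside $\Gamma$. Therefore, at every step,

$$\mathcal E(U)\le2E\alpha n+8Dbn+2\alpha n.$$

By Lemma 2(i), at most $C\mathcal E(U)+|\Gamma|\le C'\alpha n$ cells of the agitated blocks have $a_i^+=1$, for large $n$. The constant $C'$ depends neither on $\alpha$ nor on $\ell$.

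*Counting.* Each walk is encoded injectively by an interleaving of $n$ isolated walks from $A$ with one further sequence. That sequence records the steps in agitated blocks, and it has at most $2C'\alpha n$ choices per step. Hence

$$Z^+(\mathbf A)\le\rho(A)^n\,e^{2tC'\alpha n}+e^{-n+o(n)}.$$

It suffices to choose $\alpha$ with $\rho(A)e^{2tC'\alpha}<\rho_1$. ∎

Two films *disagree* if $\Delta_0(\eta)\Delta'_0(\eta)<0$ for some $\eta$. Two candidates are *separated* if, for some pattern, $p^+$ for one of them is strictly less than $p^-$ for the other. The next statement does not use (A3).

**Proposition 4.** *Let $\theta$ and $\theta'$ satisfy (A1) and (A2), and be both thick or both generic. If $t\ne t'$, or if the films disagree, then $(\theta,t)$ and $(\theta',t')$ are separated.*

*Proof.* Let $\omega$ be the state attached to $\theta$. If $t'<t$, Lemma 3 gives, for a large window,

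$$p^+_{\theta,t}(\omega)\le(2e^t)^{-m}e^{o(m)}<(2e^{t'})^{-m}\le p^-_{\theta',t'}(\omega).$$

The case $t'>t$ is symmetric.

Suppose now that $t=t'$ and that the films disagree. Define the cells allowed by $\theta'$ using the same $\omega$. Call a finite set *discordant* if the two films allow different cells in it. By summability, a disagreement persists when the distant spins are replaced by those of $\omega$. So a discordant set exists.

By Lemma 2(ii), we can choose a discordant set $A$ from which no other discordant set is reachable under $\theta$. Every cell $j$ allowed by $\theta$ in a set $A'\in\mathcal R(A)$ is then allowed by $\theta'$. Otherwise $A'\triangle\{j\}$ would be discordant and reachable, and it would differ from $A$ because there is no cycle.

Every $\theta$-walk from $A$ is therefore a $\theta'$-walk. Since $A$ is discordant, $\theta'$ also allows an extra cell in $A$, which gives two more walks of length one. Together these $\theta'$-walks have weight $\rho(A)+2t$, and they involve finitely many sets and cells.

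Run such walks in all the blocks of $\mathbf A$, leaving the corner mark untouched. For large $\ell$, every step has $a_i^-=1$ for $\theta'$. Indeed, strict inequalities survive distant changes, and ties are broken in the required direction by (6) and the corner mark. Thus

$$Z^-_{\theta'}(\mathbf A)\ge(\rho(A)+2t)^n.$$

By Lemma 3, this exceeds $Z^+_\theta(\mathbf A)$ for large $n$. ∎

It remains to pass from the update rule to the potential. The next lemma is related to the linearity of completely additive functions on interval-filling sequences [14]. Monotonicity permits a direct proof here.

**Lemma 5.** *If $\theta$ satisfies (A3), it disagrees with every other normalized film $\theta'$.*

*Proof.* Suppose that the films do not disagree. By reversing all spins, we may assume $B\ge0$. List the pairs $\pm x_n$ with $V(x_n)\ne0$ so that $v_n=|V(x_n)|$ is nonincreasing, and put $w_n=V'(x_n)\operatorname{sign}V(x_n)$. Write $v(S)=\sum_{n\in S}v_n$, and define $w(S)$ likewise. Put $T_n=\sum_{k>n}v_k$.

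By (2), $v_n<T_n$. The greedy algorithm then represents every number in $[0,T_n]$ as $v(S)$ with $S\subset\{n+1,n+2,\dots\}$.

Set $\eta_{-x}=-\eta_x$ wherever $x\ne0$ and $V(x)=0$. For any index sets $S$ and $S'$, the other spins can be chosen so that

$$\Delta_0=B+2v(S)-2v(S'),\qquad\Delta_0'=B'+2w(S)-2w(S').$$

Let $Y=(0,T_0-B/2)$, which contains every $v_n$ by (A3). If $v(S_1)<v(S_2)$ lie in $Y$, choose $S'$ with $v(S')-B/2$ strictly between them. The absence of disagreement gives $w(S_1)\le w(S')-B'/2\le w(S_2)$. Hence there is a nondecreasing function $F$ on $Y$ such that $w(S)=F(v(S))$ whenever $v(S)$ is a continuity point.

By Lebesgue's theorem, $F$ is differentiable almost everywhere. Choose a point of differentiability $y$ such that none of the points $y\pm v_k$ is a discontinuity. Adding or removing $k$ in a representation of $y$ shows that $w_k/v_k\to c:=F'(y)$. Thus $d_n=\sup_{k>n}|w_k/v_k-c|$ tends to zero.

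Fix $n$, and take a small $u>0$ such that $u+v_n$ is a continuity point smaller than $T_n$. Write $u=v(S)$ and $u+v_n=v(\tilde S)$, using only indices above $n$. Then $w_n+w(S)=w(\tilde S)$, so

$$|w_n-cv_n|\le d_n(2u+v_n).$$

Letting $u\to0$ gives $d_{n-1}=d_n$. All the $d_n$ therefore vanish, and $w=cv$.

On the configurations above, $\Delta'_0=c\Delta_0+B'-cB$, and $\Delta_0$ takes all values near zero. This forces $B'=cB$. If $x\neq0$ and $V(x)=0$, the same argument with $\eta_x=\eta_{-x}=1$ forces $V'(x)=0$. So $\theta'=c\theta$ with $c\ge0$, and normalization gives $c=1$. ∎

*Proof of the theorem.* By Proposition 4 and Lemma 5, any two distinct points of $K\times I$ are separated. The condition $a_i^+=1$ is closed in $\theta$, and the condition $a_i^-=1$ is open. Hence $p^+$ is upper semicontinuous and $p^-$ is lower semicontinuous in $(\theta,t)$. A separation therefore persists near a given couple of candidates, with the same pattern and a fixed positive gap.

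The couples at distance at least $\gamma$ form a compact set. Finitely many patterns thus separate all of them, with gaps larger than some $2\varepsilon>0$. Choose $m_0$ large enough to include these patterns. Two candidates at distance at least $\gamma$ cannot then both satisfy (5), and Lemma 1 completes the proof. ∎

A condition such as (A3) is unavoidable. At $B=0$, the couplings of largest modulus $v$ contribute a multiple of $2v$ to $\Delta_i$. If the other moduli sum to less than $2v$, increasing $v$ does not change the dynamics.

The restriction to finite time cannot be dropped either. Take the potential (3) with $B=B_N+13$. A down cell $i$ can be stable only if $\sum_{j\text{ down}}V(j-i)\ge6.5$, which requires seven of its eight neighbours to be down. In a frozen state, the same holds for a down nearest neighbour of $i$. This gives two down cells at distance $2$ or $\sqrt5$ from $i$, so the sum is at most 6, a contradiction. On a large torus, this film and all nearby films therefore have the same frozen image, the saturated one. The theorem distinguishes them at every finite positive time.

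For a fixed finite range, as in the simulations of [1], there are only finitely many rules $f=\operatorname{sign}\Delta_0$, where $\operatorname{sign}0=0$. In general, then, only the rule can be recovered. At almost all times this needs none of our three conditions.

**Proposition 6.** *For $t$ outside a countable set, two finite-range films on $\mathbb Z^2$ with the same magnetization and pair correlations at time $t$ have the same rule.*

*Proof.* Let $\mathcal L$ be the generator and $g$ a local function. Each application of $\mathcal L$ adds a bounded number of cells to the support of each term, so $\|\mathcal L^kg\|_\infty\le C_g^{k+1}k!$. The mean of $g$ is therefore analytic in $t\ge0$. At $t=0$, the derivatives of $\langle\eta_0\rangle$ and $\langle\eta_0\eta_x\rangle$, $x\ne0$, are $\langle f\rangle$ and $2\langle f\eta_x\rangle$, averaged over independent uniform spins.

These numbers determine $f$, by Chow's argument [15]. If they coincide for $f$ and $f'$, then $\langle(f-f')\Delta_0\rangle=0$. The integrand is nonnegative, so $f=f'$ wherever $\Delta_0\ne0$. By symmetry the same holds wherever $\Delta_0'\ne0$, and elsewhere both rules vanish.

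Two distinct rules thus give the same statistics at only countably many times, and there are countably many rules. ∎

In summary, one image of a quenched film determines an infinite-range potential and the field, up to the energy unit, together with the time since the quench. This holds at every finite positive time under (A1)–(A3), for thick films and for generic films. We have not bounded the window size in (5), and the patterns used may be very rare, so no claim of practical efficiency is made. Whether the completely frozen zero-field pattern determines a potential such as (3) remains open.
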